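\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,hyperref}
\newcommand\T{\mathbb T}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbb E}
\newcommand\one{\mathbf 1}
\newcommand\dd{\,\mathrm d}
\newcommand\jl{\langle j-l\rangle}
\DeclareMathOperator\Var{Var}
\DeclareMathOperator\Cov{Cov}
\DeclareMathOperator\dist{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Sharp conditions for a universal variance of the number of zeros of dependent Gaussian trigonometric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when the number of real zeros of a trigonometric polynomial with stationary Gaussian coefficients has the same asymptotic variance as in the independent case. This holds, together with a central limit theorem, whenever the spectral density satisfies $\psi\in L^p$ and $1/\psi\in L^q$ with $1/p+1/q\le1$, and it fails for every other pair of exponents. For all spectral measures with an almost everywhere positive density, the independent case has the smallest asymptotic variance. If the measure is also reverse doubling, we give a necessary and sufficient condition for equality and determine the order of the variance.
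\end{abstract}

\tableofcontents

\section{Introduction}
Granville and Wigman \cite{GW} proved that the number of real zeros of a trigonometric polynomial with independent standard Gaussian coefficients has a variance asymptotically proportional to the degree, and that it satisfies a central limit theorem. Another proof is given in \cite{AL}, and a rate of convergence in \cite{HSW}. For stationary Gaussian coefficients, the mean behaves as in the independent case under a mere logarithmic integrability condition on the spectral density \cite{ADP,APP}. The variance was computed by Gass \cite{G1} when this density is continuous and positive. Under the same hypothesis he later obtained all the cumulants and the central limit theorem \cite{G2}. To our knowledge, no weaker hypothesis has been treated.

In this paper we allow the density to be discontinuous, to be unbounded and to vanish, and we allow a singular part. We also locate the thresholds at which universality breaks down.

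The model is the following. Let $\T=\R/2\pi\Z$, and write $|s-t|$ for the distance on $\T$. Let $(a_k)$ and $(b_k)$ be independent centered stationary Gaussian sequences with
\[\E[a_ka_l]=\E[b_kb_l]=\frac1{2\pi}\int_\T e^{-i(k-l)y}\dd\mu(y),\]
where $\mu$ is a finite even measure. We denote by $\psi$ the density of its absolutely continuous part. For an interval $I\subset\T$ of length $|I|>0$, let $Z_n(I)$ be the number of zeros in $I$ of
\[X_n(s)=\frac1{\sqrt n}\sum_{k=1}^n\big(a_k\cos(ks)+b_k\sin(ks)\big).\]
Let $Y$ be the stationary Gaussian process with covariance $\sin(t)/t$, let $Z_Y$ count its zeros, and let $\gamma_2=\lim_{t\to\infty}\Var(Z_Y[0,t])/t\simeq0.089$ be the constant of \cite{GW,G1}. We say that $\mu$ is \emph{universal on $I$} if $\Var(Z_n(I))/n\to\gamma_2|I|$.

\begin{theorem}\label{thm:Lp}
Let $1\le p\le\infty$ and $0<q\le\infty$.
\begin{enumerate}
\item Suppose that $1/p+1/q\le1$ and $\mu=\psi\dd x$, with $\psi\in L^p$ and $1/\psi\in L^q$. Then $\mu$ is universal on every interval $I$, and
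\begin{equation}\label{eq:clt}
\frac{Z_n(I)-\E Z_n(I)}{\sqrt{\gamma_2n|I|}}\longrightarrow\mathcal N(0,1)\quad\text{in distribution.}
\end{equation}
\item Suppose that $1/p+1/q>1$. Then there is a spectral density with $\psi\in L^p$ and $1/\psi\in L^q$ such that $\Var(Z_n(\T))\ge n^{1+\varepsilon}$ for some $\varepsilon>0$ and all large $n$. If $p=\infty$, it can be chosen continuous.
\end{enumerate}
\end{theorem}

The endpoint $(1,\infty)$ covers every density that is bounded below, and $(\infty,1)$ covers every bounded density with an integrable inverse. Together they include fractional Gaussian noise of any Hurst index. The second assertion shows that the condition of \cite{APP} for the mean does not suffice for the variance.

Theorem \ref{thm:Lp} follows from three results on general spectral measures. The first one needs no quantitative hypothesis.

\begin{theorem}\label{thm:min}
Suppose that $\psi>0$ almost everywhere on $I$. Then
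\[\liminf_{n\to\infty}\frac{\Var(Z_n(I))}n\ge\gamma_2|I|.\]
If moreover $\mu$ is universal on $I$, then \eqref{eq:clt} holds.
\end{theorem}

The second one is a sufficient condition of Muckenhoupt type. For an arc $J$ and $\varepsilon>0$, put
\[[\mu]_J=\frac{\mu(J)}{|J|^2}\int_{J\cap I}\frac{\mathrm dx}{\psi(x)},\qquad\Omega(\varepsilon)=\sup\sum_i|J_i|\,[\mu]_{J_i},\]
where the supremum runs over the finite families of disjoint arcs of total length at most $\varepsilon$.

\begin{theorem}\label{thm:suff}
Suppose that $1/\psi\in L^1(I)$. Then $\Var(Z_n(I))\le C(1+n\,\Omega(2\pi))$ for $n\ge2$, with an absolute constant $C$. If $\Omega(2\pi)<\infty$ and $\Omega(\varepsilon)\to0$ as $\varepsilon\to0$, then $\mu$ is universal on $I$.
\end{theorem}

In particular, every $A_2$ weight is universal. Moreover the variance is $O(n)$ whenever $\psi$ is bounded below, whatever the singular part.

The third result is a characterization. We call $\mu$ \emph{reverse doubling} if there are $C,\vartheta>0$ such that
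\begin{equation}\tag{RD}\label{RD}
\mu\big(]x-r,x+r[\big)\le C(r/R)^\vartheta\,\mu\big(]x-R,x+R[\big)\qquad(x\in\T,\ 0<r\le R\le\pi).
\end{equation}
This class contains the doubling measures and the Cantor measure. It is stable under finite sums and under multiplication by functions bounded above and below. Define
\[\Gamma_n(s,t)=\int_\T\frac{n\dd\mu(y)}{(1+n|s-y|)(1+n|t-y|)},\qquad H_n(A)=n^2\iint_{\substack{s,t\in I\\n|s-t|>A}}\frac{\Gamma_n(s,t)^2\dd s\dd t}{\Gamma_n(s,s)\Gamma_n(t,t)}.\]

\begin{theorem}\label{thm:iff}
Suppose that \eqref{RD} holds and that $\psi>0$ almost everywhere on $I$. There are $c,C>0$ such that, for every fixed $A\ge1$,
\begin{equation}\label{eq:two}
cH_n(A)-CnA^{-1/2}-o(n)\le\Var(Z_n(I))-\gamma_2n|I|\le CH_n(A)+o(n).
\end{equation}
Consequently $\Var(Z_n(I))\asymp H_n(0)$, and $\mu$ is universal on $I$ if and only if
\begin{equation}\tag{U}\label{U}
\lim_{A\to\infty}\limsup_{n\to\infty}\frac{H_n(A)}n=0.
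\end{equation}
\end{theorem}

For singularities of power type, the criterion gives an explicit threshold.

\begin{corollary}\label{cor:power}
Let $\mu=\psi\dd x$, where $\psi$ is bounded above and below outside every neighborhood of a finite set $\{x_i\}$. Suppose that $\psi$ is comparable to $|x-x_i|^{\alpha_i}$ on one side of $x_i$ and to $|x-x_i|^{\beta_i}$ on the other, with $-1<\alpha_i\le\beta_i$. Put $d=\max_i(\beta_i-\min(\alpha_i,1))$. Then $\mu$ is universal on $\T$ if and only if $d<1$. If $d\ge1$, then for large $n$
\[\Var(Z_n(\T))-2\pi\gamma_2n\ge c\,n^{2d/(1+d)}.\]
This is the exact order of the difference when no $\alpha_i$ equals $1$.
\end{corollary}

Thus a zero of order $\beta$ is harmless exactly when $\beta<2$, and it gives a variance of order $n^{2-2/\beta}$ when $\beta>2$. For instance, the increments of a white noise are $1$-dependent, and yet their variance is linear with a strictly larger constant. Second differences give the order $n^{3/2}$.

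One may ask whether \eqref{U} characterizes universality without \eqref{RD}. It does not.

\begin{proposition}\label{prop:comb}
There is a spectral density $0<\psi\le1$ such that \eqref{U} holds for $I=\,]0,\pi[$, while $\limsup_n\Var(Z_n(I))/n=\infty$.
\end{proposition}

The example rests on an arithmetic resonance between $\mu$ and $n$. We do not know an explicit criterion that is valid for all spectral measures.

Section \ref{sec:cov} bounds the covariance of the numbers of zeros in two short arcs, with no uniform nondegeneracy assumption. The result is a bound on the variance by the Schatten $4$-norm of a nonnegative matrix. It uses the quadratic factorization estimate for the Kac density from \cite{G1}, and the standard control of local counts by Jensen's formula.

Section \ref{sec:proofs} contains the proofs of the results above. As in \cite{APP}, we identify the local limit at Lebesgue points of $\mu$. We then compare $Z_n(I)$ with a sum of independent variables, in the spirit of \cite{Cu,GW}. The upper bounds come from a dyadic decomposition, a classical tool for Schatten norms \cite{JW}. The lower bound in Theorem \ref{thm:iff} uses the second Wiener chaos, as in \cite{Sl,ABF} for stationary processes. To avoid cancellations, we keep only an antisymmetric part of this chaos.

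\section{Covariance of the local numbers of zeros}\label{sec:cov}
In this section we cut the torus into arcs of length about $1/n$ and encode their correlations in two matrices. Throughout the paper, $n\ge2$ and $\psi>0$ almost everywhere on $I$. The constants $c,C>0$ are absolute, except under \eqref{RD} and in the examples, where they may depend on $\mu$. For an arc $J$, we write $kJ$ for the concentric arc of length $\min(k|J|,2\pi)$.

\subsection{Spectral representation}
Identify $\T$ with $[0,2\pi[$. Let $\mathcal H$ be the real space $L^2(\mu/2\pi)$, and set
\[\omega=\frac{n+1}2,\qquad D_s(y)=\frac{\sin(n(s-y)/2)}{\sqrt n\,\sin((s-y)/2)},\qquad\dot D_s=\frac1n\partial_sD_s.\]
The covariance of $X_n$ is $\cos(\omega(s-t))\langle D_s,D_t\rangle$, see \cite{G1}. We may therefore assume that
\[X_n(s)=W_1(D_s)\cos(\omega s)+W_2(D_s)\sin(\omega s),\]
where $W_1,W_2$ are independent isonormal processes on $\mathcal H$. Put
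\begin{equation}\label{eq:tau}
\sigma^2=\|D_s\|^2,\qquad\tau^2=\omega^2\sigma^2+\Big\|\partial_sD_s-\frac{\sigma'}\sigma D_s\Big\|^2.
\end{equation}
The variables $\xi_s=X_n(s)/\sigma$ and $\zeta_s=(X_n'(s)-\sigma'\xi_s)/\tau$ are independent standard Gaussians. The density of zeros is $\rho_1=\tau/(\pi\sigma)$.

Let $N$ be the power of two with $n\le N<2n$, and let $h=2\pi/N$. The arcs $J_j=[jh,(j+1)h[$, $0\le j<N$, are called \emph{windows}. We write $|j-l|$ for the distance in $\Z/N\Z$, and $\jl=1+|j-l|$.

\begin{lemma}\label{lem:kernel}
Let $s\in J_j$ and $a^2+b^2=1$.
\begin{enumerate}
\item For $y\in J_l$ and complex $z$ with $|z-s|\le K/n$, one has $|D_z(y)|+|\dot D_z(y)|\le C_K\sqrt n/\jl$.
\item For every $\eta>0$, one has $|aD_s+b\dot D_s|\ge c_\eta\sqrt n/\jl$ on $J_l$, outside at most $C$ arcs of length $\eta/n$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion follows from the expression of $D_z$ and Cauchy's formula. It shows that the entire functions
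\[u\mapsto n^{-1/2}\jl\,(aD_s+b\dot D_s)(lh+u/n)\]
form a normal family as all the parameters vary. None of them vanishes identically.

Consider a limit of such functions with $n\to\infty$. Up to a translation, a reflection and a nonzero factor, it equals $a\chi+b\chi'$ for some unit vector $(a,b)$. Here $\chi(u)=\sin(u/2)/u$ if $|j-l|$ stays bounded, and $\chi(u)=\sin(u/2)$ if $|j-l|\to\infty$. Hence the closure of the family is compact and does not contain $0$. By Hurwitz's theorem, its members have a bounded number of zeros in $\{|u|\le8\}$. By compactness, they are uniformly bounded below on $[0,2\pi]$ at distance at least $\eta/2$ from their zeros.
\end{proof}

\subsection{Matrix notations}
Let $\mathcal I=\{j:J_j\subset I\}$, and let $I_n$ be the union of these windows. Put
\[m_l=\frac{\mu(J_l)}h,\qquad P_j=\sum_l\frac{m_l}{\jl^2},\qquad\Lambda_j=\inf_{s\in J_j,\ a^2+b^2=1}\|aD_s+b\dot D_s\|^2.\]
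Note that $P_j\asymp\Gamma_n(s,s)$ for $s\in J_j$. We define two matrices, with rows $j\in\mathcal I$ and columns $0\le l<N$:
\[F_{jl}=\frac1\jl\sqrt{\frac{m_l}{P_j}},\qquad G_{jl}=\sup\big\{\|f\one_{J_l}\|:\ s\in J_j,\ f\in\operatorname{span}(D_s,\dot D_s),\ \|f\|\le1\big\}.\]
For a matrix or an operator $M$, we denote by $\|M\|_\infty$ the operator norm and by $\|M\|_2$ the Hilbert--Schmidt norm, and we set $\|M\|_4=\|MM^T\|_2^{1/2}$. We use freely the inequalities
\[\|MM'\|_2\le\|M\|_4\|M'\|_4,\qquad\|MM'\|_2\le\|M\|_2\|M'\|_\infty,\qquad\|M\|_4^2\le\|M\|_\infty\|M\|_2.\]
On nonnegative matrices, all three norms increase with the entries.

\begin{lemma}\label{lem:matrices}
For $M\in\{F,G\}$ and $j\in\mathcal I$,
\[\sum_lM_{jl}^2\le C,\qquad M_{jl}^2\le\frac{Cm_l}{\Lambda_j\jl^2},\qquad\frac1{\Lambda_j}\le\frac Ch\int_{J_j}\frac{\mathrm dx}{\psi}.\]
Under \eqref{RD}, one has $\Lambda_j\asymp P_j$, and hence $G\le CF$ entrywise.
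\end{lemma}
\begin{proof}
The rows of $F$ have norm $1$. For $G$, the three entries with $|j-l|\le1$ are at most $1$. Let $\nu$ be the measure $\sin^{-4}((jh-y)/2)\dd\mu(y)$ restricted to the other windows. Let $s\in J_j$, and let $f$ be a unit vector in $\operatorname{span}(D_s,\dot D_s)$. The function $v(y)=\sin^2((s-y)/2)f(y)$ lies in the space $\mathcal V$ spanned by the sines and cosines of $(n\pm1)y/2$, which does not depend on $s$. Moreover $\|f\one_{J_l}\|^2\asymp\int_{J_l}v^2\dd\nu$ for $|j-l|\ge2$, so that $\int v^2\dd\nu\le C$. If $(v_i)$ is an orthonormal basis of the image of $\mathcal V$ in $L^2(\nu)$, it follows that $G_{jl}^2\le C\sum_i\int_{J_l}v_i^2\dd\nu$. Since $\dim\mathcal V\le4$, summing over $l$ gives the first inequality.

The second inequality follows from Lemma \ref{lem:kernel}(1), which also gives $\Lambda_j\le CP_j$. For $f=aD_s+b\dot D_s$ with $a^2+b^2=1$, Lemma \ref{lem:kernel}(2) and the Cauchy--Schwarz inequality give the third one:
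\[ch\le\Big(\int_{J_j}|f|\dd y\Big)^2\le2\pi\|f\|^2\int_{J_j}\frac{\mathrm dy}\psi.\]

Finally, assume \eqref{RD}. If $S\subset J_l$ is covered by a bounded number of arcs of length $\eta/n$, with $\eta\le1$, then
\begin{equation}\label{eq:thin}
\mu(S)\le C\eta^\vartheta\mu(3J_l).
\end{equation}
Lemma \ref{lem:kernel}(2) then yields $\|f\|^2\ge c\,c_\eta^2(1-C\eta^\vartheta)P_j$, and it suffices to fix $\eta$ small.
\end{proof}

\subsection{Kac--Rice formula and decorrelation}
Let $N_j$ be the number of zeros of $X_n$ in $J_j$.

\begin{lemma}\label{lem:moment}
For every $j$, one has $\E[N_j^4]\le C$.
\end{lemma}
\begin{proof}
Since $D_s(y)=D_y(s)$, Lemma \ref{lem:kernel}(2) shows that the mean of $\sigma^2$ over $J_j$ is at least $cP_j$. Choose $s_0\in J_j$ with $\sigma^2(s_0)\ge cP_j$, and let $X^*$ be the maximum of $|X_n|$ on the complex disc $|z-s_0|\le2h$. Lemma \ref{lem:kernel}(1) and Cauchy's formula give $\E[(X^*)^2]\le CP_j$. By Jensen's formula,
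\[N_j\log2\le\log^+\frac{X^*}{\sqrt{P_j}}+\log^+\frac{\sqrt{P_j}}{|X_n(s_0)|},\]
and both terms have bounded moments of every order.
\end{proof}

For a union $B$ of windows, let $X_n^B$ be the process obtained by replacing the restrictions of $W_1,W_2$ to $\T\setminus B$ with independent copies. It has the same law as $X_n$. Let $N_k^B$ be its number of zeros in $J_k$.

\begin{lemma}\label{lem:cov}
For $j,k\in\mathcal I$,
\[|\Cov(N_j,N_k^B)|\le C\Big(\sum_{J_l\subset B}G_{jl}G_{kl}\Big)^2.\]
In particular, taking $B=\T$, one has $\Var(Z_n(I_n))\le C\|G\|_4^4$.
\end{lemma}
\begin{proof}
Let $\kappa$ be the sum in parentheses. If $\kappa>1/2$, the claim follows from Lemma \ref{lem:moment}. Assume that $\kappa\le1/2$. For $s\in J_j$ and $t\in J_k$, let $\Sigma$ be the cross-covariance matrix of $(\xi_s,\zeta_s)$ and the corresponding pair for $X_n^B$ at $t$. A normalized combination of $\xi_s$ and $\zeta_s$ has the form $W_1(f)+W_2(g)$, with $f,g\in\operatorname{span}(D_s,\dot D_s)$ and $\|f\|^2+\|g\|^2=1$. Splitting scalar products over the windows, we get $\|\Sigma\|_\infty\le\kappa$.

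The Kac--Rice formula \cite[Ch.~3 and 6]{AW} now gives
\[\E[N_jN_k^B]=\iint_{J_j\times J_k}\rho_1(s)\rho_1(t)\Psi(\Sigma)\dd s\dd t,\qquad\Psi(\Sigma)=\pi^2\iint_{\R^2}|uv|\,p_\Sigma(0,u,0,v)\dd u\dd v,\]
where $p_\Sigma$ is the joint density of the two pairs. The function $\Psi$ is smooth on $\{\|\Sigma\|_\infty<1\}$. It is even, by the change of variable $v\mapsto-v$, and $\Psi(0)=1$. Hence $|\Psi(\Sigma)-1|\le C\kappa^2$. We conclude with $\int_{J_j}\rho_1=\E N_j\le C$.
\end{proof}

From now on we write $Z=Z_n(I_n)$. By Lemma \ref{lem:moment}, $Z_n(I)-Z$ is bounded in $L^2$. The two variances thus differ by $O(1+\sqrt{\Var Z})$, and it suffices to prove our statements for $Z$.

\section{Proof of the main theorems}\label{sec:proofs}
\subsection{Asymptotics of the matrices}
We call an interior point $x$ of $I$ \emph{regular} if $\psi(x)>0$ and
\[\varepsilon_n(x):=\int_\T\frac{n\dd|\mu-\psi(x)\mathrm{Leb}|(y)}{(1+n|x-y|)^2}\longrightarrow0.\]
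By the Lebesgue differentiation theorem and an integration by parts, almost every point of $I$ is regular.

Let $M\in\{F,G\}$, let $x$ be regular, and let $J_j$ be its window. Lemma \ref{lem:kernel} gives $\Lambda_j\ge c\psi(x)-C\varepsilon_n(x)$. For large $n$, Lemma \ref{lem:matrices} then yields
\[M_{jl}\le\frac{C_0}\jl\Big(1+\sqrt{|m_l/\psi(x)-1|}\Big),\]
with an absolute constant $C_0$. Put $M^0_{jl}=C_0/\jl$ and $M^1_{jl}=\max(M_{jl}-M^0_{jl},0)$. The squared norm of row $j$ of $M^1$ is always bounded, and for large $n$ it is at most $C\varepsilon_n(x)/\psi(x)$. Integrating in $x$, we obtain $\|M^1\|_2^2=o(n)$ by dominated convergence.

We fix a sequence of powers of two $L=L_n\to\infty$, slow enough that
\[L^3=o(n)\qquad\text{and}\qquad L\big(\|F^1\|_2^2+\|G^1\|_2^2\big)=o(n).\]
We denote by $M^-$ and $M^+$ the restrictions of $M$ to the entries with $|j-l|\le L$ and $|j-l|>L$.

\begin{lemma}\label{lem:split}
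For $M\in\{F,G\}$ and fixed $A\ge1$, the following hold.
\begin{itemize}
\item[(a)] $\|M^+(M^-)^T\|_2+\|(M^+)^TM^-\|_2=o(\sqrt n)$.
\item[(b)] $\sum_{|j-k|\le L}(M^+(M^+)^T)_{jk}^2=o(n)$.
\item[(c)] $\sum_{|j-k|>A}(M^-(M^-)^T)_{jk}^2\le CnA^{-1/2}+o(n)$.
\item[(d)] The restriction of $M$ to $|j-l|=L$ has $4$-norm $o(n^{1/4})$.
\end{itemize}
Consequently,
\begin{equation}\label{eq:tail}
\|M^+\|_4^4-o(n)\le\sum_{|j-k|>A}(MM^T)_{jk}^2\le C\|M^+\|_4^4+CnA^{-1/2}+o(n).
\end{equation}
\end{lemma}
\begin{proof}
The part of $M^0$ with $R\le\jl<2R$ has bounded operator norm and squared $2$-norm $O(n/R)$. Summing over dyadic $R$, we get $\|M^0\|_4^4\le Cn$ and $\|(M^0)^+\|_4^4\le Cn/L$. Since $M^-$ is a band matrix with bounded rows, $\|M^-\|_\infty\le C\sqrt L$. Hence $\|(M^1)^-\|_4^4\le CL\|M^1\|_2^2=o(n)$, and $\|M^-\|_4^4\le Cn$.

Both terms in (a) are at most $\|(M^0)^+\|_4\|M^-\|_4+\|M^1\|_2\|M^-\|_\infty=o(\sqrt n)$.

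For (b), let $r_j$ be the norm of row $j$ of $M^+$. The sum is at most $(2L+1)\sum_jr_j^4\le CL(nL^{-2}+\|M^1\|_2^2)$.

For (c), the matrix $M^-(M^-)^T$ is bounded entrywise by $M^0(M^0)^T$ plus a matrix of $2$-norm $o(\sqrt n)$. It remains to note that $(M^0(M^0)^T)_{jk}\le C\log(1+\langle j-k\rangle)/\langle j-k\rangle$.

The matrix in (d) has bounded operator norm and squared $2$-norm at most $CnL^{-2}+2\|M^1\|_2^2$.

Finally, the left side of \eqref{eq:tail} follows from (b), and the right side from (a) and (c).
\end{proof}

\subsection{Proof of Theorem \ref{thm:min}}
Group the windows into \emph{blocks} of $L$ consecutive windows. For each block $B$, construct $X_n^B$ with copies of the noise that are independent from one block to another. Set $\widetilde N_j=N_j^B$ for $J_j\subset B$, and $T=\sum_{j\in\mathcal I}\widetilde N_j$. The contributions of distinct blocks to $T$ are independent.

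\begin{proposition}\label{prop:compare}
Both $\Var(T)$ and $\Cov(Z,T)$ are equal to $\gamma_2n|I|+o(n)$. Moreover,
\begin{equation}\label{eq:excess}
\Var(Z)-\gamma_2n|I|=\Var(Z-T)+o(n)\le C\|G^+\|_4^4+o(n).
\end{equation}
\end{proposition}
\begin{proof}
We expand $\Var(Z)$, $\Cov(Z,T)$ and $\Var(T)$ as sums over pairs $(j,k)$, and we fix $A\ge1$.

\emph{Close pairs.} Let
\[c_A(\lambda)=\sum_{|k|\le A}\Cov\big(Z_Y[0,\lambda],Z_Y[k\lambda,(k+1)\lambda]\big).\]
The argument of Lemma \ref{lem:cov}, applied to $Y$, shows that the terms are $O(k^{-2})$. Hence $c_A(\lambda)=\gamma_2\lambda+O(1/A)$, uniformly for $\lambda\in[\pi,2\pi]$.

Let $x$ be regular, with $x\in J_j\subset B$. By Lemma \ref{lem:kernel}(1), replacing $\mu$ with $\psi(x)\mathrm{Leb}$ changes the covariance of $u\mapsto X_n(jh+u/n)$ by $O(\varepsilon_n(x))$, locally uniformly for complex arguments. This process therefore converges in law to $\sqrt{\psi(x)}\,Y$, locally in $C^1$. Suppose that $x$ lies at distance at least $\sqrt L/n$ from the ends of $B$; this excludes a set of measure $O(L^{-1/2})$. Then $(X_n-X_n^B)(jh+u/n)$ has mean square $O(\varepsilon_n(x)+\psi(x)L^{-1/2})$. So $X_n$ and $X_n^B$ converge jointly to the same limit.

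Almost surely, $Y$ has only simple zeros and does not vanish at prescribed points. The numbers of zeros thus converge jointly in law along any subsequence on which $nh$ converges. By Lemma \ref{lem:moment}, their covariances converge too. Hence, in each of the three expansions, the sum over $\{k:|k-j|\le A\}$ minus $c_A(nh)$ is a bounded function of $x$ that tends to zero in measure. Integrating in $x$, we find that the pairs with $|j-k|\le A$ contribute
\[|I|\,c_A(nh)/h+o(n)=\gamma_2n|I|+O(n/A)+o(n).\]

\emph{Distant pairs.} Lemma \ref{lem:cov} gives
\[|\Cov(N_j,\widetilde N_k)|\le C(G(G^-)^T)_{jk}^2,\qquad|\Cov(\widetilde N_j,\widetilde N_k)|\le C(GG^T)_{jk}^2\one_{|j-k|\le L}.\]
By Lemma \ref{lem:split}(a)--(c), the pairs with $|j-k|>A$ contribute $O(nA^{-1/2})+o(n)$ to $\Cov(Z,T)$ and to $\Var(T)$. By \eqref{eq:tail}, they contribute at most $C\|G^+\|_4^4+CnA^{-1/2}+o(n)$ to $\Var(Z)$. We let $A\to\infty$ and expand $\Var(Z-T)$.
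\end{proof}

The lower bound in Theorem \ref{thm:min} follows from \eqref{eq:excess}. If $\mu$ is universal on $I$, then \eqref{eq:excess} gives $\Var(Z-T)=o(n)$. The variable $T$ is a sum of $O(n/L)$ independent terms with fourth moments $O(L^4)$. Since $nL^3=o(n^2)$, Lyapunov's theorem applies to $T$, and \eqref{eq:clt} follows. \qed

\subsection{Proof of Theorem \ref{thm:suff}}
Let $Q$ be a dyadic arc made of $R_Q$ windows, and let $Q^*=5Q$. For $M\in\{F,G\}$, let $M^Q$ be the restriction of $M$ to the entries with $J_j\subset Q$ and $R_Q\le\jl<2R_Q$. The columns of $M^Q$ lie in $Q^*$. We have $M=\sum_QM^Q$ and $M^+\le\sum_{R_Q\ge L}M^Q$.

\begin{lemma}\label{lem:dyadic}
Let $\mathcal Q$ be a family of dyadic arcs, and let $M^{\mathcal Q}=\sum_{Q\in\mathcal Q}M^Q$.
\begin{enumerate}
\item If the arcs are disjoint and satisfy $\|M^Q\|_2^2\le\lambda R_Q$, then $\|M^{\mathcal Q}\|_4^4\le C\lambda^2\sum_QR_Q^2$.
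\item If the arcs satisfy $R_Q\ge L$ and $\|M^Q\|_2^2\le K$, then $\|M^{\mathcal Q}\|_4^4\le CK^2n/L$.
\item In general, $\|G^{\mathcal Q}\|_4^4\le Cn\sup\sum_i|Q_i^*|\,[\mu]_{Q_i^*}$. The supremum runs over the subfamilies $(Q_i)$ of $\mathcal Q$ such that the arcs $Q_i^*$ are disjoint.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The rows of the matrices $M^Q$ are disjoint, so that
\[\|M^{\mathcal Q}\|_4^4=\sum_{Q,Q'}\|M^Q(M^{Q'})^T\|_2^2\le\lambda^2\sum_{Q^*\cap Q'^*\ne\emptyset}R_QR_{Q'}.\]
If $Q^*$ meets $Q'^*$ and $|Q'|\le|Q|$, then $Q'\subset11Q$. For a given $Q$, the sum of the corresponding $R_{Q'}$ is therefore at most $11R_Q$.

(2) By (1) with $\lambda=K/R$, the arcs with $R_Q=R$ give a matrix of $4$-norm at most $C(K^2n/R)^{1/4}$. We sum over dyadic $R\ge L$.

(3) Denote the supremum by $V$. Lemma \ref{lem:matrices} gives
\begin{equation}\label{eq:GQ}
\|G^Q\|_2^2\le C\min\big(R_Q,[\mu]_{Q^*}\big).
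\end{equation}
For $\lambda\in\{1,\frac12,\frac14,\dots\}$, let $\mathcal Q_\lambda$ be the set of $Q\in\mathcal Q$ with $\lambda/2<\min(1,[\mu]_{Q^*}/R_Q)\le\lambda$. Such an arc satisfies $R_Q^2\le C\lambda^{-1}n|Q^*|[\mu]_{Q^*}$.

The maximal arcs of $\mathcal Q_\lambda$ are disjoint. Going through them by decreasing length, select greedily a subfamily $(Q_i)$ such that the $Q_i^*$ are disjoint. Every maximal arc $Q$ lies in some $11Q_i$ with $|Q|\le|Q_i|$. Therefore
\[\sum_{Q\text{ maximal}}R_Q^2\le11\sum_iR_{Q_i}^2\le C\lambda^{-1}nV.\]
For $g\ge0$, let $\mathcal Q_{\lambda,g}$ consist of the arcs of $\mathcal Q_\lambda$ that are $2^g$ times shorter than the maximal arc containing them. These arcs are disjoint, and the sum of their $R_Q^2$ is at most $C2^{-g}\lambda^{-1}nV$. By (1) and \eqref{eq:GQ}, $\|G^{\mathcal Q_{\lambda,g}}\|_4\le C(2^{-g}\lambda nV)^{1/4}$. We sum over $\lambda$ and $g$.
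\end{proof}

Applying (3) to all the dyadic arcs gives $\|G\|_4^4\le Cn\,\Omega(2\pi)$. With Lemma \ref{lem:cov}, this proves the first assertion of the theorem.

For the second assertion, fix $K>0$. Apply (2) to the arcs with $R_Q\ge L$ and $[\mu]_{Q^*}\le K$, and apply (3) to the arcs with $[\mu]_{Q^*}>K$. Disjoint arcs $Q_i^*$ of the latter kind have total length at most $\Omega(2\pi)/K$. Hence
\[\|G^+\|_4^4\le Cn\Big(\frac{K^2}L+\Omega\Big(\frac{\Omega(2\pi)}K\Big)\Big).\]
Letting $n\to\infty$ and then $K\to\infty$, we get $\|G^+\|_4^4=o(n)$. We conclude with \eqref{eq:excess}. \qed

\subsection{Proof of Theorem \ref{thm:iff}}
The main step is a converse to the upper bound in \eqref{eq:excess}. We use Macaev's theorem on triangular truncation \cite[Ch.~III]{GK}, in the following form. Let $\mathcal K=(\mathcal K_{jl})_{0\le j,l<N}$ be a block operator between two orthogonal sums of Hilbert spaces, with zero diagonal blocks. Then
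\[\|(\operatorname{sgn}(j-l)\mathcal K_{jl})_{j,l}\|_4\le C\|\mathcal K\|_4,\]
with an absolute constant $C$.

\begin{proposition}\label{prop:lower}
Under \eqref{RD}, one has $\|F^+\|_4^4\le C\Var(Z-T)+o(n)$.
\end{proposition}
\begin{proof}
\emph{Step 1: the antisymmetric part of the second chaos.} Let $\Theta$ belong to the second chaos. The weighted Kac--Rice formula \cite[Ch.~6]{AW}, regression on $(\xi_s,\zeta_s)$ and the identity $\E[|\zeta_s|(\zeta_s^2-1)]=\E|\zeta_s|$ give
\[\Cov(Z,\Theta)=\frac12\int_{I_n}\rho_1(s)\,\E\big[\Theta(\zeta_s^2-\xi_s^2)\big]\dd s.\]
Take $\Theta=(W_1\otimes W_2)(\Phi)$, where $\Phi\in\mathcal H\otimes\mathcal H$ is antisymmetric and of finite rank. Then $\Var\Theta=\|\Phi\|^2$, and
\[\E\big[\Theta\,(W_1(f)+W_2(g))^2\big]=\langle\Phi,f\wedge g\rangle,\qquad f\wedge g=f\otimes g-g\otimes f.\]
For $\xi_s$, the vectors $f$ and $g$ are collinear. For $\tau\zeta_s$, they are
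\[f=p_s\cos(\omega s)-\omega D_s\sin(\omega s),\qquad g=p_s\sin(\omega s)+\omega D_s\cos(\omega s),\]
where $p_s=n\dot D_s-(\sigma'/\sigma)D_s$. Thus $f\wedge g=n\omega\,\dot D_s\wedge D_s$, and
\begin{equation}\label{eq:chaos}
\Cov(Z,\Theta)=\int_{I_n}w(s)\,\langle\Phi,\dot D_s\wedge D_s\rangle\dd s,\qquad w=\frac{n\omega}{2\pi\sigma\tau}.
\end{equation}
By \eqref{eq:tau} and Lemmas \ref{lem:kernel} and \ref{lem:matrices}, we have $w\asymp n/P_j$ on $J_j$.

\emph{Step 2: isolating the long-range part.} Let $\chi,\chi'$ be matrices with entries in $\{0,1\}$, viewed as functions on $I_n\times\T$ that are constant on products of windows. Define
\[\Phi[\chi,\chi'](y,y')=\int_{I_n}w(s)\chi(s,y)\chi'(s,y')\,(\dot D_s\wedge D_s)(y,y')\dd s.\]
By Lemma \ref{lem:kernel}(1), the norm of its restriction to $J_l\times J_{l'}$ is at most $C\sum_j\chi_{jl}\chi'_{jl'}F_{jl}F_{jl'}$.

Let $\chi^+$ be the indicator of $|j-l|>L$, and let $\chi^-=1-\chi^+$. Let $\chi^b\le\chi^-$ indicate that $J_j$ and $J_l$ lie in the same block. We choose $\Phi=\Phi[\chi^+,\chi^+]$. Formula \eqref{eq:chaos} and the same computation for each $X_n^B$ give
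\begin{align*}
\Cov(Z-T,\Theta)&=\big\langle\Phi,\Phi[1,1]-\Phi[\chi^b,\chi^b]\big\rangle\\
&=\|\Phi\|^2+\big\langle\Phi,\Phi[\chi^+,\chi^-]+\Phi[\chi^-,\chi^+]\big\rangle+\big\langle\Phi,\Phi[\chi^-,\chi^-]-\Phi[\chi^b,\chi^b]\big\rangle.
\end{align*}
The second term is $O(\|\Phi\|\,\|(F^+)^TF^-\|_2)$. The third is at most a constant times
\[\operatorname{tr}\big((F^+)^TF^+(F^-)^TF^-\big)=\|F^+(F^-)^T\|_2^2\]
in absolute value. Lemma \ref{lem:split}(a) and the Cauchy--Schwarz inequality then yield
\begin{equation}\label{eq:Phi}
\|\Phi\|^2\le2\Var(Z-T)+o(n).
\end{equation}

\emph{Step 3: a lower bound for $\|\Phi\|$.} Put $k_s(y)=\chi^+(s,y)/(\sqrt n\sin((s-y)/2))$. Then
\[\chi^+D_s=k_s\sin\frac{n(s-y)}2,\qquad\chi^+\dot D_s=\frac{k_s}2\cos\frac{n(s-y)}2+O\Big(\frac{|k_s|}L\Big).\]
Let $\mathcal M(y,y')=\int_{I_n}w(s)k_s(y)k_s(y')\dd s$, and define $\overline{\mathcal M}$ in the same way with $|k_s|$. We obtain
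\begin{equation}\label{eq:sine}
\Phi(y,y')=\frac12\sin\frac{n(y-y')}2\,\mathcal M(y,y')+O\Big(\frac{\overline{\mathcal M}(y,y')}L\Big).
\end{equation}
For $s\in J_j$ and $y\in J_l$ we have $|k_s(y)|\asymp\chi^+_{jl}\sqrt n/\jl$. Hence $\|\overline{\mathcal M}\|\asymp\|F^+\|_4^2$.

Let $\mathcal K:\mathcal H\to L^2(I_n,w\dd s)$ be the operator with kernel $k_s(y)$, so that $\|\mathcal M\|=\|\mathcal K\|_4^2$. Since $s,y\in[0,2\pi[$, we have $|k_s(y)|=\operatorname{sgn}(j-l)k_s(y)$. Macaev's theorem therefore gives $\|\overline{\mathcal M}\|\le C\|\mathcal M\|$, and so $\|\mathcal M\|\ge c\|F^+\|_4^2$.

It remains to remove the sine in \eqref{eq:sine}. Let $S=\{(y,y'):|\sin(n(y-y')/2)|<\eta\}$. For fixed $y'$, this set meets each window in at most two arcs of length $O(\eta/n)$. By \eqref{eq:thin},
\[\|\one_S\mathcal M\|^2\le C\eta^\vartheta\sum_{l,l'}\mu(3J_l)\mu(J_{l'})\sup_{J_l\times J_{l'}}\overline{\mathcal M}^2\le C\eta^\vartheta\big(\|F^+\|_4^4+o(n)\big).\]
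For the last inequality, shifting $l$ by one replaces the condition $|j-l|>L$ with at worst $|j-l|\ge L$, and Lemma \ref{lem:split}(d) applies. We fix $\eta$ small and use \eqref{eq:sine} outside $S$. Since $L\to\infty$, we get $\|\Phi\|\ge c\|F^+\|_4^2-o(\sqrt n)$. Together with \eqref{eq:Phi}, this proves the proposition.
\end{proof}

Under \eqref{RD} we have $G\le CF$. So \eqref{eq:excess} and Proposition \ref{prop:lower} give
\begin{equation}\label{eq:Fplus}
c\|F^+\|_4^4-o(n)\le\Var(Z_n(I))-\gamma_2n|I|\le C\|F^+\|_4^4+o(n).
\end{equation}
For any $\mu$, the integrand of $H_n$ is comparable to $(FF^T)_{jk}^2$ when $s$ and $t$ lie in $3J_j$ and $3J_k$. Hence \eqref{eq:tail} gives, without assuming \eqref{RD},
\begin{equation}\label{eq:H}
c\|F^+\|_4^4-o(n)\le H_n(A)\le C\|F^+\|_4^4+CnA^{-1/2}+o(n).
\end{equation}
Here we first take $A\ge100$, and smaller values of $A$ only add $O(n)$ to $H_n(A)$.

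These two estimates prove \eqref{eq:two}. With Theorem \ref{thm:min}, they prove the criterion \eqref{U}. Finally, $cn\le H_n(0)\le H_n(1)+Cn$ and $\Var(Z_n(I))\ge cn$, so that $\Var(Z_n(I))\asymp H_n(0)$. \qed

\subsection{Proofs of Corollary \ref{cor:power} and Theorem \ref{thm:Lp}}
We begin with an observation. Let $J$ be an arc with center $x$ and $n|J|\ge1$. Suppose that, for some $\theta>0$,
\begin{equation}\label{eq:plateau}
\mu\le C\theta\,\mathrm{Leb}\ \text{ on }3J\qquad\text{and}\qquad\mathcal O:=\frac1n\int_{\T\setminus3J}\frac{\mathrm d\mu(y)}{|x-y|^2}\ge c\theta.
\end{equation}
Then $\Gamma_n(s,t)\asymp\mathcal O$ for all $s,t\in J$. If $J\subset I$ and $n|J|\to\infty$, the square $J^2$ thus contributes at least $c(n|J|)^2$ to $H_n(A)$ for large $n$, with $c$ independent of $A$.

\begin{proof}[Proof of Corollary \ref{cor:power}]
The measure $u^\alpha\one_{[0,u_0]}\dd u$ satisfies \eqref{RD} with $\vartheta=\min(1,1+\alpha)$. Hence $\mu$ satisfies \eqref{RD}. Move one point $x_i$ to the origin, write $\alpha,\beta$ for its exponents, and put
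\[\bar\alpha=\min(\alpha,1),\qquad d_i=\beta-\bar\alpha,\qquad\delta=n^{-1/(1+d_i)}.\]
Then $n\delta=\delta^{-d_i}$. For $1/n\le|s|\le r_0$, with $r_0$ small,
\begin{equation}\label{eq:Plow}
\Gamma_n(s,s)\ge c\big(|s|^\beta+|s|^{\bar\alpha-1}/n\big).
\end{equation}
The first term comes from the mass within distance $1/n$ of $s$. The second comes from the points of modulus between $|s|$ and $2|s|$ on the side with exponent $\alpha$ if $\alpha\le1$, and from the mass at distance of order one if $\alpha>1$. The two terms are equal at $|s|=\delta$.

Suppose that $d_i\ge1$. The arc $J=\pm[2\delta,3\delta]$, taken on the side with exponent $\beta$, then satisfies \eqref{eq:plateau} with $\theta=\delta^\beta$. So $H_n(A)\ge c(n\delta)^2=cn^{2d_i/(1+d_i)}$. The lower bound of the corollary follows from \eqref{eq:two} with $A$ large.

For the upper bounds we use \eqref{eq:Fplus} and the estimate
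\[\|F^Q\|_2^2\le C\frac{\mu(Q^*)}{|Q|^2}\int_Q\frac{\mathrm ds}{\Gamma_n(s,s)}.\]
This is bounded when $Q^*$ is at distance at least $|Q|$ from all the $x_i$. By Lemma \ref{lem:dyadic}(2), these arcs contribute $o(n^{1/4})$ to $\|F^+\|_4$. For each dyadic length $r$, only a bounded number of arcs remain. By \eqref{eq:Plow}, those close to the origin satisfy $\|F^Q\|_2\le Ca(r)$, where
\[a(r)^2=r^{\alpha-1}\int_0^r\min\big(s^{-\beta},\,ns^{1-\bar\alpha}\big)\dd s.\]
The finitely many arcs of length at least $cr_0$ are bounded by a constant times the sum of the quantities $a(r_0)$ attached to the points $x_i$.

For $r\le\delta$ we have $a(r)^2\le nr$. For $r\ge\delta$ we have $a(r)^2\le r^{\alpha-1}(\delta^{1-\beta}+\int_\delta^rs^{-\beta}\dd s)$, and this is at most
\[\begin{cases}Cn\delta\,(\delta/r)^\epsilon&\text{if }\alpha<1\text{ and }d_i>0,\text{ for }0<\epsilon<\min(d_i,1-\alpha),\\Cn\delta\,r^{\alpha-1}&\text{if }\alpha>1,\\Cn\delta\log n&\text{otherwise.}\end{cases}\]
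Summing over dyadic $r$, we find that $(\sum_ra(r))^4$ is $O((n\delta)^2)$ in the first two cases and $O((n\delta)^2\log^6n)$ in the third. Since $(n\delta)^2=n^{2d_i/(1+d_i)}$, the corollary follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lp}]
For the first assertion, we may decrease $q$ so that $1/p+1/q=1$. Let $(J_i)$ be disjoint arcs with union $U$. Applying H\"older's inequality to the integrals and then to the sum, we get
\[\sum_i|J_i|\,[\mu]_{J_i}\le\sum_i\|\psi\|_{L^p(J_i)}\|1/\psi\|_{L^q(J_i)}\le\|\psi\|_{L^p(U)}\|1/\psi\|_{L^q(U)}.\]
One of the exponents is finite, so the right side tends to zero uniformly as $|U|\to0$. Theorems \ref{thm:suff} and \ref{thm:min} apply.

For the second assertion, choose $-1<a<1/p$ and $0<b<1/q$ with $a+b>1$. Let $\psi$ be even, continuous and positive away from $\pm\pi/2$, with $\psi(\pi/2+u)=u^{-a}$ and $\psi(\pi/2-u)=u^b$ for small $u>0$. Then $\psi\in L^p$ and $1/\psi\in L^q$. If $p=\infty$, then $a<0$ and $\psi$ is continuous. Corollary \ref{cor:power} applies with $d=a+b>1$.
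\end{proof}

\begin{remark}
Absolute continuity cannot be dropped from Theorem \ref{thm:Lp}. Let $\mu$ be the sum of the Lebesgue measure and the middle-third Cantor measure on $[-1,1]$, whose dimension we denote by $\kappa$. Put $\delta=n^{-1/(2-\kappa)}$. The Cantor set has about $\delta^{-\kappa}$ gaps of length about $\delta$, and their middle thirds satisfy \eqref{eq:plateau} with $\theta=1$. Hence $H_n(A)\ge c\delta^{-\kappa}(n\delta)^2=cn$ for $I=\T$. The variance is $O(n)$ by Theorem \ref{thm:suff}, but it is not universal.
\end{remark}

\subsection{Proof of Proposition \ref{prop:comb}}
The construction imitates, on short arcs, the spectral measure of periodic coefficients, a model whose mean number of zeros was studied in \cite{Pi}. Take even integers $n_k$ with $n_1$ large and $n_{k+1}\ge e^{n_k}$. Omitting the index $k$, set
\[\epsilon=n_k^{-1/20},\qquad\ell\in\frac{4\pi}{n_k}\Z\ \text{ with }\ell\sim n_k^{-0.46},\qquad R=n_k\ell,\qquad\theta=\frac1{R\epsilon^2}.\]
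On the arc $U_k=[\ell,2\ell]$, define
\[\psi(y)=\frac1R+\frac{2\pi\theta}\epsilon\,\one\Big\{\dist\Big(y,\frac{4\pi}{n_k}\Z\Big)\le\frac\epsilon{n_k}\Big\}.\]
Extend $\psi$ evenly, and set $\psi=1$ elsewhere. On $U_k$ we have $1/R\le\psi\le C\epsilon^{-3}/R\le1$.

\medskip\noindent\emph{Condition \eqref{U} holds.} By \eqref{eq:H}, it suffices to show that $\|F^+\|_4=o(n^{1/4})$. If $J_j$ is contained in no $U_k$, then $\psi=1$ on a fixed proportion of $9J_j$, and so $F_{jl}\le C/\jl$. These rows contribute $O((n/L)^{1/4})$.

Let $F^{(k)}$ consist of the rows with $J_j\subset U_k$. For these rows,
\[P_j\ge cp,\qquad p:=R^{-1}\big(1+\epsilon^{-2}\min(1,n_k/n)\big).\]
In the columns with $J_l\subset U_k$, the entries are at most $C\epsilon^{-3/2}/\jl$. The fourth power of the $4$-norm of this part is therefore at most $C\epsilon^{-6}n\ell\le Cn\,n_k^{-0.16}$.

In the other columns, the $i$-th row from either end of $U_k$ has squared norm at most $C\min(1,1/(pi))$. With $x=n\ell p$, the fourth power of the $2$-norm of this part is thus at most
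\[C\,\frac{\log^2(1+x)}{p^2}=Cn\,\frac\ell p\,\frac{\log^2(1+x)}x.\]
If $n\le n_k$, then $\ell/p\le\ell R\epsilon^2$. If $n\ge n_k$, then $\ell/p\le\ell R$ and $x\ge\epsilon^{-2}$. Since $\ell R\epsilon^2\sim n_k^{-0.02}$, we obtain $\|F^{(k)}\|_4^4\le Cn\,n_k^{-0.01}$ for all $n$ and $k$.

For fixed $k$, the entries of $F^{(k)}$ are at most $C\sqrt R/\jl$, so that $\|(F^{(k)})^+\|_4=o(n^{1/4})$. Dominated convergence in the sum over $k$ proves the claim.

\medskip\noindent\emph{The variance is large for $n=n_k$.} Cut $U_k$ into cells of length $4\pi/n$, centered at the points $z\in(2\pi+4\pi\Z)/n$. Put $r=n\dist(z,\T\setminus U_k)$, and consider first the cells with $r\ge R\epsilon$.

Write $s=z+u/n$ and $t=z+u'/n$. For the measure $\mu_0=\frac{4\pi}n\sum_{i=1}^{n/2}\delta_{4\pi i/n}$, summing geometric series gives
\[\frac1{2\pi}\int D_sD_t\dd\mu_0=\frac18v(u)v(u')b(u-u'),\qquad v(u)=4\sin\frac u4,\qquad b(u)=\frac{2\sin(u/4)}{n\sin(u/2n)}.\]
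Replacing $\theta\mu_0$ with $\mu$ produces three errors, which we bound by Lemma \ref{lem:kernel}(1). Spreading the atoms symmetrically costs $O(\theta\epsilon^2)$, by Taylor's formula. Adding the constant $1/R$ costs $O(1/R)$. Changing the measure outside $U_k$ costs $O(1/r)$. These bounds are locally uniform for complex $u,u'$. Moreover $\|D_z\|^2\ge c/r$, because $\psi=1$ on both sides of $U_k$. Therefore
\[\mathcal C(u,u'):=\frac8\theta\langle D_s,D_t\rangle=v(u)v(u')b(u-u')+\Delta(u,u'),\qquad e^2:=\Delta(0,0)\asymp\frac{R\epsilon^2}r,\]
where $\Delta$ and its derivatives are $O(e^2)$. Note that $e^2\le C\epsilon$.

On the diagonal $u=u'\in[-2\pi,2\pi]$, we have $\mathcal C\asymp u^2+e^2$ and $\mathcal C=(u^2+e^2)(1+O(|u|))$. A direct expansion also gives
\[\mathcal C\,\partial_u\partial_{u'}\mathcal C-(\partial_u\mathcal C)^2=-b''(0)\,\mathcal C^2+e^2\big(1+O(|u|+e)\big).\]
Put $a^2=(\omega/n)^2-b''(0)$, which has a positive limit, and $f(u)=e/(u^2+e^2)$. By \eqref{eq:tau},
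\[(\pi\rho_1/n)^2=a^2+f^2\big(1+O(|u|+e)\big).\]
Hence $\pi$ times the mean number of zeros in the cell equals
\begin{equation}\label{eq:cell}
\int_{-2\pi}^{2\pi}\sqrt{a^2+f^2}\dd u+O\Big(e\log\frac1e\Big)=4\pi a+\pi-(\kappa+o(1))\sqrt e,
\end{equation}
where $\kappa=\int_\R(a+x^{-2}-\sqrt{a^2+x^{-4}})\dd x\asymp1$. To see the equality, use $\int f=\pi+O(e)$, substitute $u=\sqrt e\,x$ in the integral of $a+f-\sqrt{a^2+f^2}$, and apply dominated convergence.

Let $\varphi$ be the unit vector of $\mathcal H$ proportional to $\sin(ny/2)\one_{[3\ell,4\ell]}(y)$. Let $\mathbb P'$ be the law under which $W_1(\varphi)$ and $W_2(\varphi)$ have variance $3/2$, the rest of the noise being unchanged. Its density with respect to $\mathbb P$ has an $L^2$ norm independent of $n$. This change adds $\frac4\theta\langle D_s,\varphi\rangle\langle D_t,\varphi\rangle$ to $\Delta$. The added term is $O(\epsilon^2)$, together with its derivatives. It is comparable to $\epsilon^2$ at $u=u'=0$, because $|\sin(n(z-y)/2)|=|\sin(ny/2)|$ and $D_z\varphi$ has constant sign. So \eqref{eq:cell} also holds under $\mathbb P'$, with a parameter $e'$ such that $e'^2-e^2\asymp\epsilon^2$.

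Summing over the cells, we find
\[\sum\big(\sqrt{e'}-\sqrt e\big)\ge cR\sqrt\epsilon,\qquad\sum\sqrt{e'}\le CR\sqrt\epsilon.\]
The cells with $r<R\epsilon$ contribute $O(R\epsilon)$ to both means, by Lemma \ref{lem:moment}. Thus $\E Z_n(U_k)-\E'Z_n(U_k)\ge cR\sqrt\epsilon$. The Cauchy--Schwarz inequality then gives
\[\Var(Z_n(U_k))\ge cR^2\epsilon\ge cn^{1.03}.\]

Finally, $Z_n(]0,1/n])$ is bounded in $L^2$. On $]1/n,\ell[$ and on $]2\ell,\pi[$ we have $\psi\ge1/\log n$, so Theorem \ref{thm:suff} bounds the corresponding variances by $Cn\log n$. It follows that $\Var(Z_{n_k}(I))\ge cn_k^{1.03}$ for large $k$. \qed

\end{document}
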